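\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BU}{\mathbb{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\uz}{\underline{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
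\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\title{Limits of Gaudin subalgebras for arbitrary Cartan parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find all limits of trigonometric and inhomogeneous Gaudin subalgebras of $U\fg^{\otimes n}$, for any simple Lie algebra $\fg$, when the Cartan parameter may be singular and may degenerate together with the marked points. The limits form a flat family of polynomial algebras over an explicit projective variety, and distinct points give distinct subalgebras. Each limit is a product of Gaudin subalgebras along a tree of root subsystems. This extends the compactification theorem of Ilin, Kamnitzer and Rybnikov, where the Cartan parameter is fixed and, in the inhomogeneous case, regular. We deduce their conjecture on the Mau--Woodward space and, with a correction to the description of some fibres, their conjecture on iterated cactus flower curves.
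\end{abstract}
\maketitle

\section{Introduction.}

\subsection{Gaudin models}
Let $\fg$ be a complex simple Lie algebra with Cartan subalgebra $\fh$ and root system $\Sigma$, and put $U=U\fg^{\otimes n}$. The algebra $U$ contains the homogeneous Gaudin subalgebras $\ma(\uz)$ \cite{ffr}, the inhomogeneous ones $\ma_\chi(\uz)$ \cite{r1,fft}, and the trigonometric ones $\ma^{trig}_\theta(\uz)$ \cite{ikr}. We treat them as one family. For $\chi\in\fh$, $\eps\in\C$ and distinct $z_1,\dots,z_n$ with $1+\eps z_i\ne0$, set
$$
\ma(\chi,\eps,\uz)=\begin{cases}\ma^{trig}_{\chi/\eps-\rho}(1+\eps z_1,\dots,1+\eps z_n)&\text{if }\eps\neq0,\\ \ma_\chi(\uz)&\text{if }\eps=0.\end{cases}
$$
Here $\rho$ is the half sum of the positive roots, and $\ma_0(\uz)=\ma(\uz)$. This algebra is unchanged by the rescalings $(\chi,\eps,\uz)\mapsto(\chi/t,\eps/t,t\uz)$ and by translating $\uz$ in the group law $z+z'+\eps zz'$.

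\subsection{Parameter spaces of Gaudin subalgebras}
The closures of the following subfamilies are known.
\begin{itemize}
\item The homogeneous family gives the Deligne--Mumford space $\overline M_{n+1}$ \cite{afv,r3}.
\item For $n=1$, $\eps=0$ and varying regular $\chi$, one gets the De Concini--Procesi space $M_\fg$ \cite{sh,afv2,hkrw}.
\item Ilin, Kamnitzer and Rybnikov \cite[Theorems 1.2 and 7.11]{ikr} obtain $\overline M_{n+2}$ for fixed $\theta$, and the cactus flower space $\overline F_n$ of \cite{iklpr} for fixed \emph{regular} $\chi$. For such $\chi$ they join the two in a flat family over a space $\overline{\mathcal F}_n\to\mathbb A^1$.
\end{itemize}
The cases of singular $\chi$ and of varying $\chi$ are Conjectures 6.10 and 6.11 of \cite{ikr}. We compactify the entire family.

A \emph{flat} is a subset $\Psi\subset\Sigma$ cut out by a linear subspace. Let $\fg_\Psi$ be the corresponding semisimple subalgebra, $\fh_\Psi=\fh\cap\fg_\Psi$, and $\chi_\Psi$ the orthogonal projection of $\chi$ to $\fh_\Psi$. The size of $\ma(\chi,\eps,\uz)$ depends on the flat $\Theta=\{\alpha:\eps=\alpha(\chi)=0\}$. Let $\CP_\Theta$ be the space of parameters with given $\Theta$, modulo rescaling and translation. In particular, $\CP_\emptyset$ accounts for all trigonometric subalgebras and all inhomogeneous ones with regular $\chi$. Put
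\begin{equation}\label{eq:kappa}
\nu_{ij}=\frac{1+\eps z_i}{z_i-z_j},\qquad
\kappa_{\Psi,i,I}=[\eps:\chi_\Psi:(\nu_{ij})_{j\in I}]\in\mathbb P(\C\oplus\fh_\Psi\oplus\C^I).
\end{equation}
Here $\Psi$ is an irreducible flat, $i\in[n]=\{1,\dots,n\}$ and $I\subset[n]\setminus\{i\}$, with $I\neq\emptyset$ if $\Psi\subset\Theta$. Define $\overline\CP_\Theta$ to be the closure of the image of $\CP_\Theta$ in the product of these projective spaces.

A point $x\in\overline\CP_\Theta$ determines a tree of irreducible flats with root $\Sigma$. Each vertex $\Psi$ carries a curve $C_\Psi$ and a Gaudin algebra for $\fg_\Psi$ of one of the three types. Only an inhomogeneous vertex, with algebra $\ma_\xi(C_\Psi)$, can have children. They are the simple factors of the centralizer of $\xi$, and the marked points of their curves are indexed by the petals of $C_\Psi$. Let $\ma(x)\subset U$ be generated by all these algebras, embedded diagonally; see Section \ref{se:tree}.

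By a \emph{flat family} over a variety $Y$ we mean a quasi-coherent sheaf of subalgebras of $\CO_Y\otimes U$ with flat quotient.

\begin{thm}\label{th:main}
Let $\Theta$ be any flat, with $p_\Theta$ positive roots, and let $b$ be the dimension of a Borel subalgebra of $\fg$.
\begin{enumerate}
\item The subalgebras $\ma(\chi,\eps,\uz)$ extend to a flat family over $\overline\CP_\Theta$.
\item Its fibre at $x$ is $\ma(x)$. This is a polynomial algebra in $nb-p_\Theta$ generators.
\item If $x\neq x'$, then $\ma(x)\neq\ma(x')$.
\item Let $f$ be a morphism to $\CP_\Theta$ from a dense open subset of a normal variety $Y$. The pulled back family extends to a flat family over $Y$ if and only if $f$ extends to a morphism $Y\to\overline\CP_\Theta$.
\end{enumerate}
\end{thm}

The definitions in \cite[\S2.4]{ikr} involve a choice of filtration, which the conjectures do not specify. Theorem \ref{th:main} needs no such choice, and Section \ref{se:filt} shows that suitable filtrations exist. Part (4) characterizes the normalization of $\overline\CP_\Theta$; we do not decide whether $\overline\CP_\Theta$ is itself normal.

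\subsection{Singular and varying $\chi$}
Part (1) of the next statement proves \cite[Conjecture 6.10]{ikr}. Part (2) removes the regularity hypothesis from the degeneration studied in \cite[Theorem 7.11]{ikr}.

\begin{corol}\label{co:MW}
Let $\chi\neq0$ be singular, with centralizer $\fl$, whose root system is $\Theta$.
\begin{enumerate}
\item The closure in $\overline\CP_\Theta$ of the family $\ma_\chi(\uz)$ is the Mau--Woodward space \cite{mw}. Its points are pairs $(C,C')$, where $C\in\overline F_n$ has $m$ petals, giving a partition $\CB$ of $[n]$, and $C'\in\overline M_{m+1}$. The subalgebra at $(C,C')$ is $\ma_\chi(C)\cdot\Delta^\CB(\ma^\fl(C'))$, where $\ma^\fl$ is the homogeneous Gaudin algebra of $\fl$.
\item The subalgebras $\ma^{trig}_{\chi/\eps}(1+\eps\uz)$, $\eps\ne0$, extend to a flat family over the closure of their parameter space in $\overline{\mathcal F}_n\times\overline M_{n+2}$.
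\end{enumerate}
\end{corol}

Let $\overline F_{n,\fg}\subset\overline\CP_\emptyset$ be the closure of the locus $\eps=0$. By Theorem \ref{th:main}, it is the compactified parameter space for the $\ma_\chi(\uz)$ with regular $\chi$ and $\uz$ both varying. An \emph{iterated cactus flower curve} is a sequence $(C_0,\dots,C_l)$ of cactus flower curves such that $C_0\in\overline F_n$ and the marked points of $C_{a+1}$ are indexed by the petals of $C_a$.

\begin{corol}\label{co:iter}
The variety $\overline F_{n,\fg}$ is the closure of the set of points $([\chi],(\alpha(\chi)\uz)_{\alpha>0})$ in $M_\fg\times\prod_{\alpha>0}\overline F_n$. Over a point of $M_\fg$ whose tree is a chain $\Psi_0\supset\dots\supset\Psi_l$, its points are in bijection with the iterated cactus flower curves $(C_0,\dots,C_l)$.
\end{corol}

Together with Theorem \ref{th:main}, this gives \cite[Conjecture 6.11]{ikr} with one correction. When the tree branches, each simple factor needs its own curve, and the fibre can be larger than predicted (Example \ref{ex:sl4}).

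\subsection{Relation to earlier work}
The shape of the answer for $\eps=0$ was predicted in \cite{ikr}. It is modelled on Shuvalov's theorem \cite{sh} and on the case of subregular $\chi$ and $n=2$ in \cite[Proposition 10.17]{hkrw}. Among later papers, \cite{kr} computes the monodromy of eigenvectors over the spaces of \cite{ikr}, and \cite{ir} compactifies families of quadratic Bethe Hamiltonians.

We obtain the Hamiltonians of a Levi subalgebra in the limit by inverting the Harish-Chandra projection to high order near $\chi$. This is a quantum form of formal block diagonalization. The leading term argument that controls the error is adapted from \cite{r2}. The generators in Step 2 below are a variant of those in \cite{r3} and \cite[\S7.4]{ikr}.

\subsection{Organization}
Section 2 collects background, and Section 3 describes the points of $\overline\CP_\Theta$. Section 4 compares the universal Gaudin algebras of $\fg$ and of a Levi subalgebra. In Section 5 we prove parts (1) and (2) of Theorem \ref{th:main}. Section 6 contains the remaining parts and the corollaries.

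\section{Notation and background}

\subsection{Simple Lie algebras}
Fix $\fg=\fn_+\oplus\fh\oplus\fn_-$, put $\fb_-=\fh\oplus\fn_-$, and identify $\fg$ with $\fg^*$ by an invariant form. Let $\omega\in U\fg$ and $\Omega\in\fg\otimes\fg$ be the Casimir elements. Let $\Phi_1,\dots,\Phi_r$ be basic invariants of degrees $d_l$, with $\Phi_1(x)=(x,x)$. If $p$ is the number of positive roots, then $\sum d_l=r+p=b$.

We give $\fg_\Psi$ the induced form and triangular decomposition, and write $\Phi_{\Psi,l},p_\Psi,b_\Psi,\rho(\Psi)$ for its data. For $\xi\in\fh$, let $p_\xi$ be the number of positive roots vanishing on $\xi$. A partition $\CB$ of $[n]$ into $m$ parts gives a diagonal embedding $\Delta^\CB:U\fg^{\otimes m}\to U$.

\subsection{Gaudin subalgebras}
Let $s$ be the inverse of the usual loop variable, and $\partial=-s^2\partial_s$.

\begin{thm}[{\cite{ffr}, \cite[Theorem 1]{r2}}]\label{th:FF}
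Let $\fg$ be semisimple. There are $\fg$-invariant elements $S_l\in U(s\fg[s])$, of degree $d_l$ in $s$, whose symbols are the images of $\Phi_l$ under $x\mapsto xs$, such that all $\partial^kS_l$ commute. These generate the centralizer of $S_1=\sum_a(x_as)^2$, where $\{x_a\}$ is an orthonormal basis.
\end{thm}

The normalization of the form does not matter here, since $s$ can be rescaled in each simple factor.

The algebra $\ma_\chi(\uz)$ is generated by the values of the functions of $u$ obtained from the $S_l$ by $xs^m\mapsto\delta_{m1}(\chi,x)+\sum_i(u-z_i)^{-m}x^{(i)}$. Next, $\ma^{trig}_\theta(\uz)=\psi_\theta(\ma(0,\uz))$. The homomorphism $\psi_\theta:(U\fg\otimes U)^\fg\to U$ reduces an element to $U\fb_-\otimes U$ modulo the left ideal generated by the diagonal $\fn_+$, and then applies the character $\theta$ of $\fb_-$.

Root a curve $C\in\overline M_{m+1}$ at its last marked point. On each component, the special points $w_1,\dots,w_k$ away from the root carry disjoint sets of labels. The component contributes $\ma(\underline w)$, embedded diagonally along these sets, and these contributions generate $\ma(C)$. For $m=1$ we put $\ma(C)=Z(U\fg)$. For $C\in\overline M_{m+2}$ put $\ma^{trig}_\theta(C)=\psi_\theta(\ma(C))$. For $C\in\overline F_m$ and any $\xi\in\fh$, define $\ma_\xi(C)$ like $\ma(C)$, except that each petal (component through the distinguished point) contributes $\ma_\xi(\underline w)$.

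A point of $M_\fg$ is a tree of irreducible flats with root $\Sigma$, together with points $[\xi_\Psi]\in\mathbb P(\fh_\Psi)$, such that the children of $\Psi$ are the irreducible components of $\Psi\cap\xi_\Psi^\perp$.

\begin{thm}[{\cite{sh,ta}, \cite[Theorem 10.8]{hkrw}}]\label{th:shift}
For a point of $M_\fg$, the one-point algebras $\ma_{\xi_\Psi}\subset U\fg_\Psi$ generate a maximal commutative subalgebra of $U\fg$. Distinct points give distinct subalgebras.
\end{thm}

\subsection{Transcendence degrees}
For a subalgebra $A$ of a symmetric algebra, $\td A$ denotes its transcendence degree. For a commutative subalgebra of an enveloping algebra we put $\td A=\td\gr A$, using the PBW filtration. This is a lower bound for the transcendence degree of $A$. By \cite{r3} and \cite[Theorem 5.5 and Proposition 5.23]{ikr}, for all $C$ and $\theta$ we have, in $U\fg^{\otimes m}$,
\begin{equation}\label{eq:td}
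\td\ma(C)=mb-p,\qquad \td\ma_\theta^{trig}(C)=mb.
\end{equation}
The following count is standard; it underlies Thimm's method.

\begin{lem}\label{le:thimm}
Let $\fk\subset\mathfrak q$ be reductive Lie algebras, and let $A_1\subset S(\mathfrak q)^\fk$ and $A_2\subset S(\fk)$ be subalgebras. Then $\td(A_1A_2)\geq\td A_1+\td A_2-\rk\fk$.
\end{lem}
\begin{proof}
At a general $\zeta\in\mathfrak q^*$, a vector in $d_\zeta A_1\cap d_\zeta A_2$ lies in $\fk$ and stabilizes the regular element $\zeta|_\fk$.
\end{proof}

\begin{lem}\label{le:tdinh}
If $C\in\overline F_m$ has $c$ petals, then $\td\ma_\xi(C)\geq mb-cp_\xi$.
\end{lem}
\begin{proof}
The algebra $\gr\ma_\xi(w_1,\dots,w_k)$ contains the functions $\Phi_l(\sum_i x^{(i)}/(u-w_i))$, which have transcendence degree $kb-p$ \cite[Proposition 4.8]{ikr}. Expanding at $u=\infty$, we see that it also contains the homogeneous components of $\Phi_l(\xi+\sum_i x^{(i)})$. These generate a Mishchenko--Fomenko algebra, of transcendence degree $b-p_\xi$ \cite{bo,my}. By Lemma \ref{le:thimm}, $\td\ma_\xi(\underline w)\ge kb-p_\xi$.

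Now attach stable curves with $m_1,\dots,m_k$ labels at the $w_i$. By \eqref{eq:td} and Lemma \ref{le:thimm} for $\fk=\fg^{\oplus k}$, the bound becomes $kb-p_\xi+\sum(m_ib-p)-kr=\sum m_ib-p_\xi$. Finally, sum over the petals.
\end{proof}

\subsection{Families of subalgebras}
Flat families are stable under pullback. On a variety, a flat family is the intersection of its generic fibre with $\CO_Y\otimes U$, so flat extensions are unique.

\begin{lem}\label{le:flat}
Let $Y$ be a variety with function field $K$, and let $\ma_K\subset K\otimes U$ be a commutative $K$-subalgebra. Suppose that for the local ring $(R,\fm,\Bbbk)$ of every scheme point of $Y$ there is a finitely generated $R$-subalgebra $B\subset R\otimes U$ such that $KB=\ma_K$ and $B/\fm B\to\Bbbk\otimes U$ is injective. Then $\ma_K\cap(\CO_Y\otimes U)$ is a flat family with fibres $B/\fm B$.
\end{lem}
\begin{proof}
Put $F=R\otimes U$ and $A=\ma_K\cap F$. Lift a basis of $B/\fm B$ to $B$. The lifts generate $B/\fm^jB$ and are part of a basis of $F/\fm^jF$. So $B/\fm^jB$ is free over $R/\fm^j$ and is a direct summand of $F/\fm^jF$. By the local criterion for flatness, $B'=(1+\fm B)^{-1}B$ is flat over $R$.

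Let $a\in A$, and choose $0\neq f\in R$ with $fa\in B$. The splitting gives $fa\in fB+\fm^jB$ for all $j$. By Krull's intersection theorem for $B/fB$, there is $y\in\fm B$ with $(1+y)fa\in fB$. Hence $(1+y)a\in B$, and so $(1+\fm B)^{-1}A=B'$.

Since $1+\fm B$ acts as the identity on $\Tor_i^R(A,\Bbbk)$, this group is $B/\fm B$ for $i=0$ and zero for $i>0$. Thus $\Tor^R_i(F/A,\Bbbk)=0$ for all $i>0$. Over a Noetherian ring $O$, a module with this vanishing at every prime is flat. Indeed, the sequences $0\to O/\mathfrak p\to\Bbbk(\mathfrak p)$ have cokernels built from the $O/\mathfrak q$ with $\mathfrak q\supsetneq\mathfrak p$, so by Noetherian induction all higher $\Tor$ groups with $O/\mathfrak p$ vanish.
\end{proof}

The fields $K$ and $\Bbbk$ have algebraic closure isomorphic to $\C$, so the results quoted above apply over them.

\section{The parameter space}

\subsection{Coordinates}
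Put $\delta_{ij}=1/\nu_{ij}$. One checks directly that
\begin{equation}\label{eq:delta}
\nu_{ij}+\nu_{ji}=\eps,\qquad\delta_{kj}=(1-\eps\delta_{ij})\delta_{ki}+\delta_{ij},\qquad\frac{\nu_{ij}}{\nu_{ik}}=\frac{z_i-z_k}{z_i-z_j}.
\end{equation}
Normalizing $z_1=0$ shows that $\kappa_{\Sigma,1,[n]\setminus\{1\}}$ embeds $\CP_\Theta$ as an open subset of a linear subspace (for $n=1$ and $\Theta=\Sigma$, the space is a point). So $\overline\CP_\Theta$ is an irreducible compactification of $\CP_\Theta$.

A rational map to a projective space is regular at a point exactly when its coordinates generate a principal fractional ideal of the local ring. One of the coordinates is then a generator. Therefore the charts in \cite[\S\S3.1--3.4]{ikr} can be restated as follows, our $\eps$ having the opposite sign. The varieties $\overline M_{m+1}$, $\overline M_{m+2}$ and $\overline F_m$ are the closures of their open parts in the coordinates
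$$[(\nu_{ij})_{j\in I}],\qquad[\eps:(\nu_{ij})_{j\in I}],\qquad[1:(\nu_{ij})_{j\in I}],$$
respectively. The last coordinates, together with $\eps\in\mathbb A^1$, give $\overline{\mathcal F}_m$, whose fibre at $\eps=0$ is $\overline F_m$.

\subsection{The tree and the algebra of a point}\label{se:tree}
Let $(R,\fm,\Bbbk)$ be the local ring of a scheme point of a complex variety, with fraction field $K$. A bar denotes reduction modulo $\fm$. Call a parameter $(\chi,\eps,\uz)$ over $K$ \emph{admissible} if, for every irreducible flat $\Psi$,
\begin{itemize}
\item the $R$-module spanned by $\eps$ and the $\alpha(\chi)$, $\alpha\in\Psi$, has a single generator $t_\Psi\in K$ (possibly zero);
\item the $R$-module spanned by $t_\Psi$ and the $\nu_{ij}$, $j\in I$, has a single generator, for all $i$ and $I$.
\end{itemize}
By construction, the generic point of $\CP_\Theta$ is admissible over every local ring of $\overline\CP_\Theta$.

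Call $\Psi$ \emph{homogeneous} if $t_\Psi=0$, \emph{trigonometric} if $\eps/t_\Psi$ is a unit, and \emph{inhomogeneous} otherwise. In the last case $\xi_\Psi=\overline{\chi_\Psi/t_\Psi}$ is nonzero, and we call the irreducible components of $\Psi\cap\xi_\Psi^\perp$ the \emph{children} of $\Psi$. Let $\CN$ consist of $\Sigma$ and its descendants. If $\Psi$ has parent $\Pi$, then $t_\Psi/t_\Pi\in\fm$. The homogeneous members of $\CN$ are the irreducible components of $\Theta$.

For inhomogeneous $\Pi$, write $i\sim j$ if $i=j$ or $t_\Pi\delta_{ij}\in R$. By \eqref{eq:delta} this is an equivalence relation, whose classes we call \emph{$\Pi$-petals}. If $i\not\sim j$, then $\nu_{ij}/t_\Pi\in\fm$ by admissibility. Again by \eqref{eq:delta},
\begin{equation}\label{eq:rep}
\nu_{ij}/\nu_{ij'},\ \nu_{ji}/\nu_{j'i}\in1+\fm\qquad\text{if }i\not\sim j\sim j'.
\end{equation}

If $\Psi\in\CN$ has parent $\Pi$, let $\CB_\Psi$ be the partition into $\Pi$-petals. Let $\CB_\Sigma$ be the partition into singletons. Let $J_\Psi$ consist of the least elements of the parts of $\CB_\Psi$, so that $J_\Psi\subset J_\Pi$. With $m=|J_\Psi|$, the points $(z_i)_{i\in J_\Psi}$ have a limit curve $C_\Psi$. We define $\ma_\Psi\subset\Bbbk\otimes U\fg_\Psi^{\otimes m}$ as follows.
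\begin{itemize}
\item If $\Psi$ is homogeneous, then $C_\Psi\in\overline M_{m+1}$ and $\ma_\Psi=\ma(C_\Psi)$.
\item If $\Psi$ is trigonometric, then $C_\Psi\in\overline M_{m+2}$ is the limit of $(0,1+\eps z_i,\infty)$, and $\ma_\Psi=\ma^{trig}_\theta(C_\Psi)$ with $\theta=\overline{\chi_\Psi/\eps}-\rho(\Psi)$.
\item If $\Psi$ is inhomogeneous, then $C_\Psi\in\overline F_m$ is the limit of $(t_\Psi z_i;\eps/t_\Psi)$ in $\overline{\mathcal F}_m$, and $\ma_\Psi=\ma_{\xi_\Psi}(C_\Psi)$.
\end{itemize}
By \eqref{eq:rep}, other representatives of the petals give the same curve. These data depend only on the limit $x$ of the coordinates \eqref{eq:kappa}. We define
$$\ma(x)=\text{the algebra generated by }\Delta^{\CB_\Psi}(\ma_\Psi),\quad\Psi\in\CN.$$

\section{Universal Gaudin subalgebras and Levi subalgebras}

\subsection{A universal form of the family}
We use a graded version of the reduction in \cite[\S5.4]{ikr}. Consider the Lie algebra over $\C[\hbar]$
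$$\fa=\{g\in\fg[s,\hbar]:g|_{s=0}\in\fn_+[\hbar],\ g|_{s=\hbar}\in\fb_-[\hbar]\}=s\,\fb_-[s,\hbar]\oplus(s-\hbar)\fn_+[s,\hbar].$$
Let $\BU=\bigoplus_{a\geq0}\BU_a$ be its enveloping algebra, graded by $\deg s=\deg\hbar=1$. Then $\BU/\hbar\BU=U(s\fg[s])$. The derivation $D=\partial+\hbar s\partial_s=s(\hbar-s)\partial_s$ acts on $\BU$ with degree one.

Regard $\chi$ as a variable. Since $\fn_+[\hbar]\oplus s\fg[s,\hbar]=\fa\oplus\fn_+[\hbar]$, each $S\in U(s\fg[s])[\hbar]$ is congruent to a unique element of $\BU$ modulo the left ideal generated by $\fn_+$. To this element apply the automorphism
$$g\mapsto g+\hbar^{-1}(\chi-\hbar\rho,\,g|_{s=\hbar}),\qquad g\in\fa,$$
of $\BU[\chi]$. The resulting map is multiplicative on $\fg$-invariants. It commutes with $D$, because $Dg$ vanishes at $s=0$ and $s=\hbar$.

Let $L_l\in\BU^\fh[\chi]$ be the image of $S_l$. Then the $D^kL_l$ generate a commutative $\C[\hbar,\chi]$-algebra $\CZ$. The component of $L_l$ in $\BU_a$ is homogeneous of degree $d_l-a$ in $\chi$, and for $a=0$ it is $\Phi_l(\chi)$. Modulo $\hbar$, $L_l$ is the image of $S_l$ under the shift $xs^m\mapsto xs^m+\delta_{m1}(\chi,x)$.

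Let $\{h_a\}$ be an orthonormal basis of $\fh$, and put $E_\alpha=e_\alpha(s-\hbar)$ and $F_\alpha=f_\alpha s$, where $(e_\alpha,f_\alpha)=1$. A direct computation gives
\begin{equation}\label{eq:L1}
L_1=(\chi,\chi)+2\chi s-\hbar^2(\rho,\rho)+\sum_a(h_as)^2+\sum_{\alpha>0}(E_\alpha F_\alpha+F_\alpha E_\alpha).
\end{equation}

Given $\eps$ and $\uz$, put $\nu_i=(1+\eps u)/(u-z_i)$. These functions of $u$ have a common simple zero $u_0=-1/\eps\in\mathbb P^1$, and
\begin{equation}\label{eq:nu}
\nu_i\nu_j=\nu_{ij}\nu_i+\nu_{ji}\nu_j,\qquad(1+\eps u)\partial_u\nu_i=\eps\nu_i-\nu_i^2.
\end{equation}
Define a homomorphism $\ev$ on $\BU$ by $xs^m\mapsto\sum_i\nu_i^mx^{(i)}$ and $\hbar\mapsto\eps$. It turns $D$ into $(1+\eps u)\partial_u$. At $u=u_0$ it maps $\fa$ to the diagonal $\fn_+$, so it takes scalar values on $\BU^\fh$ there.

\begin{lem}\label{le:ev}
The values of the functions $\ev L_l$ generate $\ma(\chi,\eps,\uz)$.
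\end{lem}
\begin{proof}
For $\eps=0$ this is the definition. Otherwise put $v=1+\eps u$ and $y_i=1+\eps z_i$, so that $\nu_i=\eps v/(v-y_i)$ and $\eps=\eps v/(v-0)$. The map $g\mapsto(g(\eps),g(\nu_1),\dots,g(\nu_n))$ sends $S_l$ to $(\eps v)^{d_l}$ times the generating function of $\ma(0,y_1,\dots,y_n)$. It sends $\fn_+$ to the diagonal, and $\fa$ to $\fb_-\oplus\fg^{\oplus n}$. Hence applying $\psi_{\chi/\eps-\rho}$ gives $\ev L_l$.
\end{proof}

\subsection{Projection to a Levi subalgebra}
Let $\fl\supset\fh$ be the Levi factor of a parabolic subalgebra $\fl\oplus\mathfrak u$, which need not contain $\fn_+$. Let $\BU_\fl\subset\BU$ be generated by $\fa\cap\fl[s,\hbar]$. Reduction modulo the left ideal generated by $\fa\cap\mathfrak u[s,\hbar]$ is the Harish-Chandra projection $\pi:\BU^\fh\to\BU_\fl^\fh$. It is a graded homomorphism, commutes with $D$, and is the identity on $\BU_\fl^\fh$.

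Let $L'_1,\dots,L'_r$ be the elements $L_{\Psi,j}$ for the simple factors $\fg_\Psi$ of $\fl$, together with $hs+(\chi,h)$ for $h$ in a basis of the centre of $\fl$. Let $\Phi'_j$ be the corresponding invariants of $\fl$, of degrees $e_j$. Write $\Phi_l|_\fl=f_l(\Phi'_1,\dots,\Phi'_r)$. Let $\CZ'$ be the $\C[\hbar,\chi]$-algebra generated by all $D^kL'_j$.

\begin{lem}\label{le:levi}
The element $\pi(L_l)-f_l(L'_1,\dots,L'_r)$ lies in the ideal of $\CZ'$ generated by $\hbar$ and the $D^kL'_j$ with $k\geq1$.
\end{lem}
\begin{proof}
The terms of \eqref{eq:L1} with $\alpha$ outside $\fl$ project to $s(s-\hbar)$ times the sum of the roots of $\mathfrak u$, which is central in $\fl$. So $\pi(L_1)$ equals $\sum_\Psi L_{\Psi,1}$ plus a central element.

We claim that its centralizer in $\BU_\fl[\chi]$ is $\CZ'$. Take an element of the centralizer which is homogeneous for the total degree, where $\deg\chi=1$. By Theorem \ref{th:FF}, its term of lowest order in $(\hbar,\chi)$ is the lowest term of an element of $\CZ'$ of the same degree. Subtract and repeat; the process stops by homogeneity. In particular $\pi(L_l)\in\CZ'$.

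Setting $\hbar=0$ and $\chi=0$, we express $\pi(S_l)$ as a polynomial in the $\partial^kS'_j$, where $S'_j$ is the reduction of $L'_j$. The shift by $\chi$ commutes with $\pi$. So the same polynomial in the $D^kL'_j$ differs from $\pi(L_l)$ by $\hbar$ times an element of the centralizer. Comparing components in $\BU_0$ shows that the part of this polynomial without derivatives is $f_l$.
\end{proof}

Let $G_{lj}=(\partial f_l/\partial\Phi'_j)(\chi)$. Homogeneity of $f_l$ and the formula for the Jacobian of basic invariants give
\begin{equation}\label{eq:G}
G_{lj}=0\ \text{ if }d_l<e_j,\qquad\det G=c\prod_{\alpha>0,\ \alpha\text{ outside }\fl}\alpha(\chi),\quad c\neq0.
\end{equation}

\begin{lem}\label{le:invert}
Let $O$ be a commutative $\C$-algebra, and let $\chi\in O\otimes\fh$ be such that $\det G$ is invertible. Give $\hbar$ weight $1$ and variables $y_{l,k}$ weight $k+1$. For each $M\ge1$ there are polynomials over $O$
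$$Q_j=\Phi'_j(\chi)+c_j\hbar+\sum_l(G^{-1})_{jl}\,y_{l,0}+(\text{terms of weight}\geq2)$$
such that substituting $y_{l,k}=D^k\pi(L_l-\Phi_l(\chi))$ gives $L'_j$ modulo $\BU_{>M}$.
\end{lem}
\begin{proof}
Put $y'_{j,k}=D^k(L'_j-\Phi'_j(\chi))\in\BU_{\geq k+1}$, and give it weight $k+1$. By Lemma \ref{le:levi} and Taylor's formula, $y_{l,k}$ equals $\sum_jG_{lj}y'_{j,k}+\delta_{k0}c'_l\hbar$ plus a polynomial of weight at least $k+2$ in $\hbar$ and the $y'$. Such a substitution has an inverse in formal power series. Truncate the inverse above weight $M$.
\end{proof}

\begin{lem}[{cf.\ \cite[Lemma 4]{r2}}]\label{le:cent}
If $\eta\in\fh$ has centralizer $\fl$, then the centralizer of $\eta s$ in $\BU$ is $\BU_\fl$. This holds over any field containing $\C$.
\end{lem}
\begin{proof}
It suffices to treat PBW symbols. The root space of $\fa$ for $\beta$ has a basis $x_{\beta,0},x_{\beta,1},\dots$ with $[\eta s,x_{\beta,m}]=\beta(\eta)x_{\beta,m+1}$. Suppose that a symbol $f$ involves $x_{\beta,m}$, where $\beta(\eta)\ne0$ and $m$ is maximal. Then the coefficient of $x_{\beta,m+1}$ in $\{\eta s,f\}$ is $\beta(\eta)\,\partial f/\partial x_{\beta,m}\neq0$.
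\end{proof}

\section{Compactification of the family of Gaudin subalgebras.}

\subsection{The local theorem and plan of the proof}
Fix an admissible parameter over $R$ and put $\ma_K=\ma(\chi,\eps,\uz)$.

\begin{thm}\label{th:local}
There is a finitely generated $R$-subalgebra $B\subset R\otimes U$ with $KB=\ma_K$ such that $B/\fm B$ maps isomorphically onto $\ma(x)$. It is a polynomial algebra in $nb-p_\Theta$ generators.
\end{thm}

By Lemma \ref{le:flat}, this gives a flat family over $\overline\CP_\Theta$ with fibres $\ma(x)$. The case $R=\C$ shows that these are the original algebras when $x\in\CP_\Theta$. So Theorem \ref{th:local} implies Theorem \ref{th:main}(1),(2). The plan is as follows.
\begin{itemize}
\item[Step 1.] For each $\Psi\in\CN$, approximate $L_{\Psi,l}$ by an element of $\CZ$.
\item[Step 2.] Find generators of each $\ma_\Psi$ that are defined over $R$.
\item[Step 3.] Lift them to $\ma_K$. The lifts generate $B$.
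\item[Step 4.] Eliminate all but $nb-p_\Theta$ generators of $B/\fm B$.
\item[Step 5.] Show that $\td\ma(x)\geq nb-p_\Theta$.
\end{itemize}

For $t_\Pi\neq0$, working \emph{at scale $\Pi$} means rescaling so that $t_\Pi=1$. When we rescale by $t$, we multiply $u$ by $t$. We also replace an element $X=\sum X_a$, $X_a\in K\otimes\BU_a$, attached to an invariant of degree $e$, by $\sum t^{a-e}X_a$. This rule preserves the elements $L_{\Psi,l}$ and divides $\ev X$ by $t^e$.

\subsection{Step 1. Approximating the Hamiltonians of $\fg_\Psi$}
Let $\CZ_K\subset K\otimes\BU$ be the specialization of $\CZ$ at $\chi$.

\begin{prop}\label{pr:X}
There are $X_{\Psi,j}\in\CZ_K$, for $\Psi\in\CN$, such that $X_{\Sigma,l}=L_l$ and the following holds. Let $\Psi$ have parent $\Pi$, and let $e=\deg\Phi_{\Psi,j}$. Then at scale $\Pi$:
\begin{enumerate}
\item[(a)] $X_{\Psi,j}$ is obtained by substituting $y_{l,k}=D^k(X_{\Pi,l}-\Phi_{\Pi,l}(\chi_\Pi))$ into $Q_j$. Here $Q_j$ is a polynomial over $R$ as in Lemma \ref{le:invert}, for the centralizer of $\xi_\Pi$ in $\fg_\Pi$.
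\item[(b)] $X_{\Psi,j}-L_{\Psi,j}\in\sum_{a,c\ge0,\ a+c>e}t_\Psi^cR\otimes\BU_a$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $\Sigma$ is inhomogeneous and $t_\Sigma=1$. We first pass to a universal ring. Let $\fh_\Psi^\circ\subset\fh_\Psi$ be the orthogonal complement of the children of $\Psi$, so that $\fh=\bigoplus_{\CN}\fh^\circ_\Psi$. Take independent variables $\eta_\Psi\in\fh_\Psi^\circ$, and $q_\Psi$ for $\Psi\neq\Sigma$. Put $t_\Psi=q_\Psi t_\Pi$ and $\chi=\sum t_\Psi\eta_\Psi$. The given $\chi$ and $t_\Psi$ come from these by a homomorphism from the polynomial ring to $R$. Let $O$ be the localization at the preimage of $\fm$. It suffices to argue over $O$, since we will invert only the $t_\Pi$ with $\Pi$ inhomogeneous.

Fix $M$ larger than the degrees of all the invariants $\Phi_{\Psi,j}$. A root of $\Pi$ outside its children takes a unit value on $\chi_\Pi/t_\Pi$. So Lemma \ref{le:invert} applies, and we define $X_{\Psi,j}$ recursively by (a).

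Compose Harish-Chandra projections along the path from $\Sigma$ to $\Psi$. At each edge, first project from $\fh+\fg_\Pi$ to the centralizer of $\xi_\Pi$ in it, and then to $\fh+\fg_\Psi$. Call the composite $\pi_\Psi$. Since $\BU_{>M}$ is a $D$-stable ideal, induction gives
\begin{equation}\label{eq:piX}
\pi_\Psi(X_{\Psi,j})\equiv L_{\Psi,j}\pmod{\BU_{>M}}.
\end{equation}

We prove (b) by induction, working at scale $\Pi$. Rescaling (b) for $\Pi$ shows that $X_{\Pi,l}-L_{\Pi,l}\in q_\Pi O\otimes\BU$ (for $\Pi=\Sigma$ the difference is zero). Hence $X=X_{\Psi,j}$ lies in $O\otimes\BU$.

Let $q=q_\Psi$. Define a valuation $v$ on $\operatorname{Frac}(O)\otimes\BU$ by adding the order in $q$ to the degree in $\BU$. Modulo $q$, the element $\chi$ is a generic point $\eta$ of $\fh_\Psi^\perp$. Its centralizer is $\fh+\fg_\Psi$, because $\Psi$ is a flat. By \eqref{eq:L1}, the leading term of $L_1-(\chi,\chi)$ is $2\eta s$.

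Since $X$ commutes with $L_1$, Lemma \ref{le:cent} shows that the leading term of $X$ is fixed by $\pi_\Psi$. It is therefore the leading term of $\pi_\Psi(X)$. We have $v(L_{\Psi,j})=e$, because $q$ divides $\chi_\Psi$. So \eqref{eq:piX} gives $v(X-L_{\Psi,j})>e$. As $q$ is prime in $O$, this is (b).
\end{proof}

\subsection{Step 2. The generators at one vertex}
Fix $\Psi\in\CN$, and write $t=t_\Psi$, $J=J_\Psi$, $m=|J|$. For $I\subset[n]$ put $N_I=Rt+\sum_{i\in I}R\nu_i\subset K(u)$, and let $N_I^e$ be the span of the products of $e$ of its elements. Write $\ev_J$ for evaluation using only the points in $J$. If $e=\deg\Phi_{\Psi,l}$, then $\ev_JL_{\Psi,l}\in N_J^e\otimes U\fg_\Psi^{\otimes m}$, since $t$ divides $\eps$ and $\chi_\Psi$.

\begin{lem}\label{le:basis}
\begin{enumerate}
\item The module $N_J^e$ is free. If $t\ne0$, it has a basis consisting of $t^e$ and $me$ functions vanishing at $u_0$. If $t=0$, its rank is $(m-1)e+1$. For $J'\subset J$, the submodule $N_{J'}^e$ is a direct summand.
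\item The reductions of the coefficients of the $\ev_JL_{\Psi,l}$ in these bases generate $\ma_\Psi$.
\end{enumerate}
\end{lem}
\begin{proof}
Number $J$ as $1,\dots,m$, with $J'$ first. Let $\gamma_j$ be one of $t,\nu_{j1},\dots,\nu_{j,j-1}$ that divides the others. Put $g_j=t$ if $\gamma_j=t$, and $g_j=\nu_a$ if $\gamma_j=\nu_{ja}$. When $t=0$ we omit $j=1$.

Let $i<j$. If $g_j=t$, then $\nu_i\nu_j=(\nu_{ji}/t)\,t\nu_j+(\nu_{ij}/t)\,t\nu_i$. If $g_j=\nu_a$, then
$$t\nu_j=\frac t{\gamma_j}\nu_a\nu_j-\frac{\nu_{aj}}{\gamma_j}t\nu_a,\qquad
\nu_i\nu_j=\frac{\nu_{ji}}{\gamma_j}\nu_a\nu_j+\Bigl(1-\frac{\nu_{ji}}{\gamma_j}\Bigr)\nu_i\nu_a.$$
All these coefficients lie in $R$. So $\nu_jN_{[j-1]}\subset R\nu_jg_j+N_{[j-1]}^2$, and induction on the power of $\nu_j$ gives
$$N_{[j]}^e=N_{[j-1]}^e\oplus\bigoplus_{c=1}^eR\,\nu_j^cg_j^{e-c}.$$
The sum is direct by the order of the pole at $z_j$. Starting from $Rt^e$, or from $R\nu_1^e$ if $t=0$, we obtain (1).

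Part (2) is clear if $t=0$ and $m=1$, so exclude this case. In the coordinate $w=\gamma_j/\nu_j$, equation \eqref{eq:nu} reads
\begin{equation}\label{eq:w}
\nu_i/\gamma_j=\nu_{ji}/(\gamma_j-\nu_{ij}w).
\end{equation}
If $\nu_{ji}/\gamma_j\in R$, this reduces to a function regular at $w=0$. Otherwise $\gamma_j/\nu_{ji}\in\fm$ by admissibility, and it reduces to $1/w$. So $f\mapsto\overline{\gamma_j^{-e}f}$ defines a map $\varrho_j:N_J^e\otimes\Bbbk\to\Bbbk(w)$. It sends $N^e_{[j-1]}$ to functions regular at $0$, and $\nu_j^cg_j^{e-c}$ to a function with a pole of order exactly $c$. The first $\varrho_j$ is also nonzero on the initial basis vector. Hence the $\varrho_j$ are jointly injective, and the reduced coefficients span the same space as the values of all $\varrho_j(\ev_JL_{\Psi,l})$.

Now $w$ is a coordinate on a component of $C_\Psi$, and \eqref{eq:w} identifies $\varrho_j(\ev_JL_{\Psi,l})$ with the generating function of its contribution to $\ma_\Psi$. There are three cases.
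\begin{itemize}
\item If $t/\gamma_j\in\fm$, then $\chi_\Psi/\gamma_j$ and $\eps/\gamma_j$ reduce to zero. We get the homogeneous algebra of the component on which $j$ separates from $a$, where $g_j=\nu_a$.
\item If $t/\gamma_j$ is a unit and $\Psi$ is inhomogeneous, we get the inhomogeneous algebra of the petal carrying $j$.
\item If $t/\gamma_j$ is a unit and $\Psi$ is trigonometric, the component is the one carrying $j$ in the chain that joins the marked points $0$ and $\infty$. For labels on the side of $0$, \eqref{eq:w} reduces to the constant $\overline{\eps/\gamma_j}$. For those on the side of $\infty$, it reduces to zero. As in Lemma \ref{le:ev}, we get $\psi_\theta$ of the homogeneous algebra of this component.
\end{itemize}
Every component occurs. In the last two cases, take for $j$ the least label it carries. In the first, take the least label outside the branch containing its least label.
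\end{proof}

\subsection{Step 3. The algebra $B$}
Let $\Psi$ have parent $\Pi$, and work at scale $\Pi$. Then $t=t_\Psi$ and $\eps$ lie in $\fm$, and $J=J_\Psi$ contains one label from each $\Pi$-petal. By \eqref{eq:nu},
\begin{equation}\label{eq:two}
\nu_i\nu_j\in\fm\nu_i+\fm\nu_j\ \text{ if }i\not\sim j,\qquad
\nu_j-\nu_i=\delta_{ji}(\nu_j-\eps)\nu_i,\ \ \delta_{ji}\in R,\ \text{ if }i\sim j.
\end{equation}
Let $\Lambda=R[\nu_1,\dots,\nu_n]$. For a petal $I$, let $\Lambda_I^c$ be spanned by the monomials of degree at least $c$ in the $\nu_i$, $i\in I$. Using \eqref{eq:two}, and comparing poles and orders of vanishing at $u_0$, we get
$$\Lambda=R\oplus\bigoplus_I\Lambda_I^1,\qquad\Lambda_I^c=R\nu_i^c\oplus\Lambda_I^{c+1}\quad(i\in I).$$
Thus $\Lambda=E^e\oplus H^e$, where $H^e=\bigoplus_I\Lambda_I^{e+1}$ and $E^e$ has the basis $1$, $\nu_i^c$ ($i\in J$, $1\le c\le e$). Let $\pr$ be the $K$-linear extension of the projection onto $E^e$. It is the identity on $N_J^e$. Put $N=N_{[n]}$.

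\begin{lem}\label{le:pr}
We have $\pr N^e=N_J^e$, and $\pr N^c\subset\fm N_J^e$ for $c>e$. Modulo $\fm N_J^e$, the map $\pr$ acts on a monomial of degree $e$ in $t,\nu_1,\dots,\nu_n$ by replacing each label with its representative in $J$.
\end{lem}
\begin{proof}
A monomial of degree $c>e$ lies in $H^e$, unless it contains $t$ or labels from two petals, in which case it lies in $\fm N^{c-1}$. So $\pr N^c\subset\fm\pr N^e$. By \eqref{eq:two}, replacing labels by representatives changes a monomial of degree $e$ by an element of $N^{e+1}$. Thus $\pr N^e=N_J^e+\fm\pr N^e$, and Nakayama's lemma applies.
\end{proof}

Put $Y_{\Sigma,l}=\ev L_l$ and $Y_{\Psi,j}=\pr\ev X_{\Psi,j}$, where $e=\deg\Phi_{\Psi,j}$. Since $\ev\BU_a\subset N^a\otimes U$, Proposition \ref{pr:X}(b) and Lemma \ref{le:pr} give
$$Y_{\Psi,j}\in N_J^e\otimes U,\qquad Y_{\Psi,j}\equiv\Delta^{\CB_\Psi}(\ev_JL_{\Psi,j})\pmod{\fm N_J^e\otimes U}.$$
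The coefficients of $Y_{\Psi,j}$ lie in $\ma_K\cap(R\otimes U)$, because $X_{\Psi,j}\in\CZ_K$. If $t\neq0$, evaluation at $u_0$ shows that the coefficient of $t^e$ is a scalar. Call the remaining coefficients the \emph{$\Psi$-generators}. Their number is $|J_\Psi|b_\Psi$, or $|J_\Psi|b_\Psi-p_\Psi$ if $\Psi$ is homogeneous.

Let $B$ be the $R$-algebra generated by all $\Psi$-generators, $\Psi\in\CN$. The $\Sigma$-generators show that $KB=\ma_K$. By Lemma \ref{le:basis}(2), the image of $B/\fm B$ in $\Bbbk\otimes U$ is $\ma(x)$.

\subsection{Step 4. The relations}
Write $\Lambda B$ for the span of the products of elements of $\Lambda$ and $B$.

\begin{lem}\label{le:inB}
Let $\Pi\in\CN$ be inhomogeneous. At scale $\Pi$ we have $Y_{\Pi,l}\in\Lambda B$ and $\ev X_{\Pi,l}-Y_{\Pi,l}\in\fm\Lambda B$.
\end{lem}
\begin{proof}
The first claim holds by the definition of $B$, and the second is trivial for $\Sigma$. Assume it for $\Pi$, and let $\Psi$ be a child. Since $(1+\eps u)\partial_u$ preserves $\Lambda$, Proposition \ref{pr:X}(a) gives $\ev X_{\Psi,j}\in\Lambda B$. Hence $\ev X_{\Psi,j}-Y_{\Psi,j}\in H^eB$. If $t=t_\Psi\neq0$, then $t^{-e}H^e\subset tR[\nu_1/t,\dots,\nu_n/t]$. This gives the claim at scale $\Psi$.
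\end{proof}

\begin{prop}\label{pr:count}
The algebra $B/\fm B$ is generated by $nb-p_\Theta$ elements.
\end{prop}
\begin{proof}
Fix $\Pi\in\CN$ with children, work at scale $\Pi$, and let $J$ be the set of representatives of the $\Pi$-petals. For $i\in J$, lying in the petal $I$, define $\phi_i:\Lambda\to R[[y]]$ by projecting to $R\oplus\Lambda_I^1$ and expanding in powers of $y=\nu_i$. It extends to a map $\Lambda B\to B[[y]]$. Modulo $\fm B$ it is multiplicative by \eqref{eq:two}, and it turns $(1+\eps u)\partial_u$ into $-y^2\partial_y$.

Write $\phi_i(Y_{\Pi,l})=\sum_cx_{l,i}^cy^c$. Here $x^0_{l,i}$ is a scalar congruent to $\Phi_{\Pi,l}(\chi_\Pi)$ modulo $\fm$. Let $d_l$ now denote the degrees for $\fg_\Pi$. Since $J\subset J_\Pi$, the module $N_{J_\Pi}^{d_l}$, formed with $t_\Pi=1$, contains $E^{d_l}$. So it is the direct sum of $E^{d_l}$ and its intersection with $H^{d_l}$. After a linear change, we may therefore assume that the $x^c_{l,i}$ with $1\leq c\leq d_l$ are among the $\Pi$-generators, and that those with $c>d_l$ are linear combinations of the other $\Pi$-generators.

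Let $j$ run over the invariants of all children $\Psi$ of $\Pi$. Apply $\phi_i\ev$ to Proposition \ref{pr:X}(a), and use Lemma \ref{le:inB}. In $B/\fm B$, the coefficient of $y^c$ in $\phi_i(\ev X_{\Psi,j})$, for $c\geq1$, is
\begin{equation}\label{eq:rel}
\sum_l(\overline G^{\,-1})_{jl}\,x^c_{l,i}+\bigl(\text{a polynomial in the }x^{c'}_{l,i}\text{ with }1\le c'<c\bigr).
\end{equation}
For $c\leq e_j$, this is also the coefficient of $y^c$ in $\phi_i(Y_{\Psi,j})$. So it is a linear combination of $\Psi$-generators.

Fix $c$. By \eqref{eq:G}, the submatrix of $G^{-1}$ with rows $e_j\geq c$ and columns $d_l\geq c$ has the corresponding submatrix of $G$ as a right inverse. Its rows are thus linearly independent modulo $\fm$. Since \eqref{eq:rel} is triangular in $c$, the expressions \eqref{eq:rel} with $i\in J$ and $1\leq c\leq e_j$ are part of a coordinate system in the free polynomial ring on the $\Pi$-generators. There are $\sum_\Psi|J_\Psi|b_\Psi$ of them, summed over the children. In $B/\fm B$ they can be discarded in favour of the generators of the children.

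Do this for every $\Pi$, starting from the leaves. The number of generators left is
$$\sum_{\Psi\in\CN}|J_\Psi|b_\Psi-p_\Theta-\sum_{\Psi\in\CN\setminus\{\Sigma\}}|J_\Psi|b_\Psi=nb-p_\Theta.\qedhere$$
\end{proof}

\subsection{Step 5. Algebraic independence}
For $\Pi\in\CN$ put $m=|J_\Pi|$. Let $\ma_{\leq\Pi}\subset\Bbbk\otimes U\fg_\Pi^{\otimes m}$ be generated by the algebras of $\Pi$ and its descendants. We claim that $\td\ma_{\leq\Pi}\geq mb_\Pi-p_{\Theta\cap\Pi}$.

For homogeneous or trigonometric $\Pi$ this is \eqref{eq:td}. Let $\Pi$ be inhomogeneous with $c$ petals. Then $\ma_\Pi$ commutes with $\fk=\bigoplus_\Psi\fg_\Psi^{\oplus c}$, where $\Psi$ runs over the children and the embedding is diagonal along the petals. Lemmas \ref{le:thimm} and \ref{le:tdinh} and induction give
$$\td\ma_{\leq\Pi}\geq\Bigl(mb_\Pi-c\sum p_\Psi\Bigr)+\sum(cb_\Psi-p_{\Theta\cap\Psi})-c\sum\rk\fg_\Psi=mb_\Pi-p_{\Theta\cap\Pi}.$$

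In particular $\td\ma(x)\geq nb-p_\Theta$. By Proposition \ref{pr:count} there are surjections
$$\Bbbk[y_1,\dots,y_{nb-p_\Theta}]\to B/\fm B\to\ma(x).$$
Both must be isomorphisms. This proves Theorem \ref{th:local}. \qed

\section{Faithfulness and consequences}

\subsection{The subalgebra determines the point}
Let $x\in\overline\CP_\Theta$ be a closed point with local ring $R$. By \eqref{eq:L1} and \eqref{eq:nu}, $\ev L_1$ is a scalar plus $\sum_i(\nu_i^2\omega^{(i)}+2\nu_iH_i)$, where
$$H_i=\chi^{(i)}+\sum_{j\neq i}\nu_{ij}\Omega^{(ij)}-\eps\,\Xi_i,\qquad
\Xi_i=\frac12\sum_{\beta>0}\sum_j\bigl(e_\beta^{(j)}f_\beta^{(i)}+f_\beta^{(i)}e_\beta^{(j)}\bigr).$$
We write $\alpha$ for the flat $\{\pm\alpha\}$, so that $\fg_\alpha\cong\mathfrak{sl}_2$.

\begin{lem}\label{le:rank1}
The algebra $\ma(x)$ determines $\kappa_{\alpha,i,I}(x)$ for every root $\alpha$.
\end{lem}
\begin{proof}
Define a homomorphism $\varpi:U^\fh\to U\fg_\alpha^{\otimes(I\cup\{i\})}$ as follows. Apply the counit to the other tensor factors, then a Harish-Chandra projection to the Levi subalgebra $\fh+\fg_\alpha$, and then divide by its centre. Let $H$ be the element $H_i$ for $\fg_\alpha$ and the labels $I\cup\{i\}$. Let $\gamma$ generate the module spanned by $t_\alpha$ and the $\nu_{ij}$, $j\in I$. We first show that
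\begin{equation}\label{eq:H}
\overline{\gamma^{-1}H}\in\varpi(\ma(x)).
\end{equation}

Let $\Psi$ be the largest member of $\CN$ with $\alpha\in\Psi$ and $t_\Psi\in\gamma R$. It exists, because the smallest member containing $\alpha$ has $t_\Psi R=t_\alpha R$. If $\Psi$ has a parent $\Pi$, then $t_\Pi\notin\gamma R$, so no $j\in I$ lies in the $\Pi$-petal of $i$. Choose representatives $J'\subset I\cup\{i\}$ for the parts of $\CB_\Psi$ meeting $I\cup\{i\}$, and complete them to a set $J$ of representatives.

Taking the coefficient of $\nu_i$ in the partial fraction expansion, and dividing by $\gamma$, gives an $R$-valued functional on $N^2_{J'}$. It extends to $N_J^2$ by Lemma \ref{le:basis}(1). So the counit on $J\setminus J'$ maps $\ma_\Psi$ to an algebra containing the element $\overline{\gamma^{-1}H_i}$ for $\fg_\Psi$ and $J'$. Embedding diagonally, using \eqref{eq:rep}, and projecting to $\fg_\alpha$, we get \eqref{eq:H}.

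Let $e,h,f$ be the standard basis of $\fg_\alpha$. Suppose that $I\neq\emptyset$. Then $\kappa_{\alpha,i,I}(x)$ is given by the coefficients of $\overline{\gamma^{-1}H}$ with respect to $\Xi_i$, $h^{(i)}$ and the $\Omega^{(ij)}$. We claim that the pairwise commutators of these elements are linearly independent. For $I=\{j\}$, the commutators with $h^{(i)}$ are nonzero multiples of $f^{(i)}e^{(j)}$ and $e^{(i)}f^{(j)}-f^{(i)}e^{(j)}$, while the symbol of $[\Xi_i,\Omega^{(ij)}]$ contains $h^{(i)}f^{(j)}e^{(j)}$. In general, applying counits shows that a relation can involve only the $[\Omega^{(ij)},\Omega^{(ik)}]$. These are nonzero and lie in different triples of factors, which proves the claim. So the commutative algebra $\varpi(\ma(x))$ meets the span of $\Xi_i,h^{(i)},\Omega^{(ij)}$ in a single line, and this line gives $\kappa_{\alpha,i,I}(x)$.

Suppose that $I=\emptyset$. Modulo $R\omega$, the element $\gamma^{-1}H$ equals $P=\gamma^{-1}(\chi_\alpha+c\,\eps h^2)$ for a constant $c\ne0$. By Lemma \ref{le:levi}, $\varpi(\ma_K)\subset K[\omega,P]$. Since $\omega$ and $\overline P$ are algebraically independent, $\varpi(B)\subset R[\omega,P]$. With \eqref{eq:H} and $\omega^{(i)}\in\ma(x)$, this gives $\varpi(\ma(x))=\C[\omega,\overline P]$. Its intersection with $\C[h]$ is $\C[\overline P]$. As $\overline P$ has no constant term, it is determined up to a scalar.
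\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(3)]
Suppose that $\ma(x)=\ma(x')$. The trigonometric members of $\CN$ are the irreducible components of the set of roots $\alpha$ for which $\kappa_{\alpha,i,\emptyset}$ has nonzero first coordinate. By Lemma \ref{le:rank1}, they are the same for $x$ and $x'$. So are the homogeneous members.

For each member $\Psi$ of these two kinds, choose a regular $\xi_\Psi\in\fh_\Psi$. Together with the $\xi_\Psi$ of the inhomogeneous members, this turns $x$ and $x'$ into points $y,y'\in M_\fg$. Apply the counit to all tensor factors but one. The image of $\ma(x)=\ma(x')$ is commutative, and contains $\ma_{\xi_\Psi}$ for the inhomogeneous members of both trees. These algebras also commute with $\fg_\Psi$ for each trigonometric or homogeneous member $\Psi$. Hence the algebras attached to $y$ and $y'$ commute with each other. By Theorem \ref{th:shift} they coincide, and $y=y'$.

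Thus the two trees agree, and $[\eps:\chi_\Psi]$ has the same value at $x$ and $x'$ for every $\Psi\in\CN$ that is not homogeneous. Now let $\Psi\not\subset\Theta$ be any irreducible flat, and let $\Pi$ be the smallest member of $\CN$ containing it. Then $t_\Psi R=t_\Pi R$, so $[\eps:\chi_\Psi]$ is a projection of $[\eps:\chi_\Pi]$ and also agrees.

Finally, for any irreducible flat $\Psi$ choose $\alpha\in\Psi$ with $t_\alpha R=t_\Psi R$. Then $\kappa_{\Psi,i,I}$ is determined by $\kappa_{\alpha,i,I}$ and, if $\Psi\not\subset\Theta$, by $[\eps:\chi_\Psi]$. So $x=x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(4)]
If $f$ extends, pull the family back. Conversely, let $\Gamma\subset Y\times\overline\CP_\Theta$ be the closure of the graph of $f$. The flat families pulled back from the two factors agree generically, hence on all of $\Gamma$. By part (3), the proper birational map $\Gamma\to Y$ is injective. By Zariski's main theorem it is an isomorphism.
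\end{proof}

\subsection{The Mau--Woodward space and iterated cactus flower curves}

\begin{proof}[Proof of Corollary \ref{co:MW}]
(1) For fixed $\chi$ and $\eps=0$, the coordinates with $\Psi\not\subset\Theta$ are those of $\overline F_n$, and the coordinates with $\Psi\subset\Theta$ are those of $\overline M_{n+1}$. So we obtain the closure of $F_n$ with respect to the differences $z_i-z_j$ and the ratios $(z_i-z_k)/(z_i-z_j)$. This is the Mau--Woodward space \cite{mw}, \cite[\S5]{iklpr}.

The tree consists of $\Sigma$ and the components of $\Theta$, all of which carry the curve $C'$. It remains to see that $\ma_\chi(C)$ contains the centre of $\fl$, embedded diagonally on each petal. The residues at infinity of its generating functions are, up to sign, the diagonal images of the $d_\chi\Phi_l$. These span the centre of $\fl$, since $G$ is invertible.

(2) The parameters are $(\chi+\eps\rho,\eps,\uz)$. We may take $t_\Psi=1$ if $\Psi\not\subset\Theta$, and $t_\Psi=\eps$ otherwise. So the coordinates \eqref{eq:kappa} are regular on the stated closure, and we pull back the family from $\overline\CP_\emptyset$.
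\end{proof}

\begin{proof}[Proof of Corollary \ref{co:iter}]
For $\eps=0$, the coordinates with $I=\emptyset$ define $M_\fg$, and those with $\Psi=\alpha$ define the point $\alpha(\chi)\uz\in\overline F_n$. Where these are regular, so are the others, since each $t_\Psi$ may locally be taken to be some $\alpha(\chi)$. This proves the first claim.

A point over a chain $(\Psi_a,\xi_a)$ gives an iterated cactus flower curve $(C_{\Psi_a})$, which determines the point by Theorem \ref{th:main}(3). Conversely, let $(C_0,\dots,C_l)$ be given. For $i\in[n]$ put $i_0=i$, and let $i_{a+1}$ be the petal of $C_a$ carrying $i_a$. Choose configurations $\uz^a$ over $\C((q))$ tending to $C_a$, and put
$$\chi=\sum_aq^{aM}\xi_a,\qquad z_i=\sum_aq^{-aM}z^a_{i_a}.$$
For $M\gg0$, the leading term of $z_i-z_j$ comes from the largest $a$ with $i_a\neq j_a$, and we may take $t_{\Psi_a}=q^{aM}$. So the limit point has the curves $C_a$.
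\end{proof}

\begin{ex}\label{ex:sl4}
Let $\fg=\mathfrak{sl}_4$ and $n=2$. For $a,c\neq0$ take
$$\chi=\operatorname{diag}(1+aq,\,1-aq,\,-1+cq,\,-1-cq),\qquad z_1-z_2=q^{-1}.$$
As $q\to0$, the limit in $M_\fg$ does not depend on $(a,c)$. But $\alpha_1(\chi)(z_1-z_2)=2a$ and $\alpha_3(\chi)(z_1-z_2)=2c$. So this fibre has dimension two, whereas for $n=2$ every space of iterated cactus flower curves has dimension one.
\end{ex}

\subsection{Filtrations}\label{se:filt}
The following statement shows that our families are also flat in the sense of \cite[\S2.4]{ikr}.

\begin{prop}
A flat family $\ma$ with infinite-dimensional fibres over a projective variety $Y$ is locally free, and is an increasing union of finite rank subbundles of $\CO_Y\otimes U$.
\end{prop}
\begin{proof}
On an affine open set, $\ma$ is a countably generated pure submodule of a free module. It is therefore projective \cite{rg}, and free since its rank is infinite \cite{ba}.

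It suffices to enlarge a coherent subsheaf $\CE\subset\ma$ to a subbundle inside $\ma$. Let $Z$ be the closed set where $\CE$ is not a subbundle, and let $y\in Z$ be a closed point. By Noetherian induction, it is enough to shrink $Z$ to a subset of $Z\setminus\{y\}$.

The stalk $\CE_y$ lies in a finite rank summand $P$ of $\ma_y$. Choose a finite-dimensional $V\subset U$ with $\CE\subset\CO_Y\otimes V$ and $P\subset\CO_y\otimes V$. The sheaf $\CG=(\CO_Y\otimes V)/\CE$ is locally free outside $Z$, and $\CG_y$ is the sum of $P/\CE_y$ and a free module. So $(\ma/\CE)_y$ is the sum of $\CG_y$ and a free module. For $m\gg0$, the inclusion of $\CG_y$ extends, up to a unit, to a map $\CG(-m)\to\ma/\CE$.

Choose a coherent $\mathcal M\subset\ma/\CE$ whose image in every fibre has dimension greater than $\rk\CG+\dim Y$. For $m\gg0$ the sheaf $\mathcal I_y\cdot\mathcal Hom(\CG,\mathcal M)(m)$ is globally generated; add a general section of it to our map. The new map is injective on fibres outside $Z$, by a dimension count. Its cokernel is still free at $y$, by Nakayama's lemma. The preimage in $\ma$ of its image is the required enlargement.
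\end{proof}

Faithfulness in the sense of \cite[\S2.4]{ikr} concerns the filtered pieces. It can always be arranged by starting with a line subbundle of $\CO_Y\otimes\C[\omega^{(1)}]$ that defines a projective embedding. Parts (3) and (4) of Theorem \ref{th:main} are statements about the subalgebras themselves, and do not depend on such a choice.

\end{document}
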